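\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\tc}{t_{\rm c}}
\newcommand{\eseg}{e_{\rm seg}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A criterion for segregation in the asymmetric Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small
{\bf Abstract.} We consider two species of lattice fermions with hoppings $1$ and $t$ and
on-site repulsion $U$, away from half-filling. We give an explicit function of $t$, $U$ and
the densities such that the ground states are segregated when it is small, and are not when
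it is large. Both thresholds depend on the dimension only. At low density, segregation
occurs for every $U>0$ and continues far beyond the hopping $\tc$ at which the heavy
particles cease to be close-packed. This answers a question of Ueltschi. For every $t<1$,
it also occurs close enough to half-filling if $U$ is large. The proofs rest on a
Berezin-Li-Yau inequality with remainder that survives a softening of the boundary.

\vspace{1mm}\noindent
{\it Keywords:} Hubbard model; mass imbalance; phase separation; eigenvalue sums.}
\end{quote}

\section{Introduction}

Fermions of two species that repel each other may mix, or they may occupy different parts of
space. The Hubbard model \cite{Hub} is the simplest setting for this question, and little
is proved about it away from half-filling. More is known when one species cannot move, as in
the Falicov-Kimball model \cite{FK}. That model has chessboard order when both densities are
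$\frac12$ \cite{KL}, while Freericks, Lieb and Ueltschi proved segregation away from
half-filling for strong repulsion \cite{FLU}; see also \cite{Gol}.

Ueltschi \cite{Uel} extended the latter result to heavy particles with a small hopping $t$.
He also found a value $\tc$ above which the heavy phase of a segregated state is no longer
close-packed, but is a Fermi sea. His proof needs $t$ to be smaller than a surface energy
that is at most $\tc$, and he asked whether segregation occurs for $t>\tc$. We know of no
later rigorous progress on this question. There are numerical and perturbative studies
\cite{Far,Bar}, a Hartree-Fock theorem for $t=1$ \cite{BLT}, and an argument of Cui and Ho
that homogeneous continuum mixtures are unstable at large mass ratio \cite{CH}.

Let $h$ be the discrete Laplacian on $\Z^d$, $d\geq1$, with $h(x,x)=2d$ and $h(x,y)=-1$ for
nearest neighbors. The Hamiltonian in a cube $\Lambda$ is
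\begin{equation}
H_\Lambda=\sum_{x,y\in\Lambda}h(x,y)\bigl(c^\dagger_{x1}c_{y1}+t\,c^\dagger_{x2}c_{y2}\bigr)
+U\sum_{x\in\Lambda}n_{x1}n_{x2},
\end{equation}
with $0\leq t\leq1$ and $0<U\leq\infty$. Species 1 is light and species 2 is heavy. For
$U=\infty$ we restrict the quadratic form to states without double occupancy. The particle
numbers are $N_j=\lfloor\rho_j|\Lambda|\rfloor$, so the diagonal of $h$ only adds a constant.
We assume $\rho_1,\rho_2>0$ and $\rho_1+\rho_2<1$. For finite $U$, the case
$\rho_1+\rho_2>1$ follows by exchanging particles and holes.

Let $\eps=\sum_i\eps_i$ with $\eps_i(k)=2-2\cos k_i$, let $\dd k$ be the normalized measure
on $[-\pi,\pi]^d$, and put
\begin{equation}
\rho(\mu)=\int_{\eps<\mu}\dd k,\qquad p(\mu)=\int(\mu-\eps)_+\,\dd k,\qquad
G(\mu)=\int\frac{\dd k}{\eps+\mu}.
\end{equation}
The first two are the density and the pressure of free fermions. Two separated Fermi seas are
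in equilibrium when their pressures agree and they fill the volume:
\begin{equation}\label{equil}
p(\mu_1)=t\,p(\mu_2)=:P,\qquad \frac{\rho_1}{m_1}+\frac{\rho_2}{m_2}=1,\qquad m_j=\rho(\mu_j).
\end{equation}
By monotonicity there is a unique solution, and it has $0<\mu_1<4d$ and $\mu_2\geq\mu_1$.
For $t=0$ we set $\mu_2=\infty$ and $t\mu_2=P$. The energy per site of this state is
$\eseg=\mu_1\rho_1+t\mu_2\rho_2-P$. The critical hopping of \cite{Uel} is
$\tc=p(\mu_{\rm c})/2d$, where $\rho(\mu_{\rm c})=\rho_1/(1-\rho_2)$. For $t\leq\tc$ we
have $\mu_1=\mu_{\rm c}$, $m_2=1$ and $P=2d\tc$. For $t>\tc$ we have $m_2<1$.

We use two correlation operators, with $n_{yj}=0$ outside $\Lambda$:
\begin{equation}
\Gamma_\Lambda(x)=\frac1{|\Lambda|}\sum_{y\in\Lambda}n_{y1}n_{y+x,2},\qquad
\sigma_\Lambda(x)=\frac1{|\Lambda|}\sum_{y\in\Lambda}[n_{y2}-n_{y+x,2}]^2 .
\end{equation}
Let $\langle\cdot\rangle$ be the expectation in an arbitrary ground state. The theorem of
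\cite{Uel} states that, for $U>U_0(\rho_1,\rho_2)$ and $t<t_0(\rho_1,\rho_2)$,
\begin{equation}\label{packed}
\langle\sigma_\Lambda(x)\rangle=O(|\Lambda|^{-1/d})\quad\text{for every }x .
\end{equation}
This describes a close-packed heavy phase, so we need $\Gamma_\Lambda$ to go beyond $\tc$.
We call the system \emph{segregated} if its ground state energy per site is
$\eseg+O(|\Lambda|^{-1/d})$ and $\langle\Gamma_\Lambda(x)\rangle=O(|\Lambda|^{-1/d})$ for every
$x$. We call it \emph{mixed} if the limiting energy per site is strictly less than $\eseg$ and,
for some $r$, $\sum_{|x|\leq r}\langle\Gamma_\Lambda(x)\rangle$ stays bounded away from $0$ as
$\Lambda$ grows. The parameter that distinguishes the two cases is
\begin{equation}
S=\frac{\mu_1}{m_2}\Bigl(\frac1{U(1-m_1)^{1+2/d}}+G(\mu_2)\Bigr).
\end{equation}
At low density it is the ratio of the Fermi energy of the light phase to the cost of putting
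one light particle in the heavy phase.

\begin{theorem}\label{main}
There are constants $0<s_-<s_+<\infty$, depending only on $d$, such that the following holds for
all $\rho_1,\rho_2,t,U$ as above.
\begin{itemize}
\item[(a)] If $S\leq s_-$, the system is segregated. In this case \eqref{packed} holds if
$t<\tc$ and fails if $t>\tc$.
\item[(b)] If $S\geq s_+$, the system is mixed.
\end{itemize}
\end{theorem}

\begin{corollary}\label{low}
Fix any $0<U\leq\infty$.
\begin{itemize}
\item[(a)] If $\rho_1/(1-\rho_2)$ is small enough, then \eqref{packed} holds for all $t<\tc$.
For $t$ slightly above $\tc$ it fails, but the system remains segregated.
\item[(b)] Let $\rho_1=\rho_2=\rho$ be small, and put
$$
\tau=1\quad(d=1),\qquad \tau=(\log\rho)^{-2}\quad(d=2),\qquad \tau=\rho^{1-4/d^2}\quad(d\geq3).
$$
There are $c,C>0$, depending on $d$ and $U$, such that the system is segregated for
$t\leq c\tau$ and, if $d\geq2$, mixed for $t\geq C\tau$.
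\end{itemize}
\end{corollary}

Thus at low density the optimal $t_0$ in \cite{Uel} is exactly $\tc$, and the repulsion need
not be strong. In (b), $\tc$ is of order $\rho^{1+2/d}$, which is much smaller than $\tau$.
For $d=3$ the two scales are $\rho^{5/3}$ and $\rho^{5/9}$.

Close to half-filling, the range of $t$ obtained in \cite{Uel} shrinks to zero. The next
theorem shows that the true range grows to all of $[0,1)$. It also disproves the natural
conjecture that, at $U=\infty$, segregation holds for $t<\tc$ at all densities.

\begin{theorem}\label{half}
Let $\delta=1-\rho_1/(1-\rho_2)$.
\begin{itemize}
\item[(a)] There is $C$, depending only on $d$, such that the system is segregated and
\eqref{packed} holds whenever $t\leq1-C\delta^{1/d}$ and $U\geq C\delta^{-1-2/d}$.
\item[(b)] If $d=1$ and $\delta$ is small enough, the system is mixed for all $U\leq\infty$ and
all $t$ with $\tc-\frac1{100}(1-\tc)\leq t\leq\tc$.
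\end{itemize}
\end{theorem}

We do not find the exact phase boundary. What remains undecided lies in the window
$s_-<S<s_+$. It includes $t=1$, $U=\infty$ near half-filling, which is the setting of Nagaoka's
problem \cite{Nag} at positive hole density. Also, $1-\tc$ is of order $\delta^{2/d}$, and we
do not know whether this can replace $\delta^{1/d}$ in Theorem \ref{half}(a).

The proofs in \cite{FLU,Uel} let the light particles take their lowest energy for each
configuration of heavy ones. This cannot work above $\tc$. A heavy Fermi sea has a positive
density of large accidental holes, and filling them with light particles produces an error
proportional to the volume. We assign a hole to the light phase only when a light particle is
actually there. We then localize the heavy particles smoothly with respect to this assignment,
so that every error is attached to an interface.

Section \ref{secsum} contains the one-particle estimates. Section \ref{secseg} discusses
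segregated states and their instabilities. The many-body lower bounds and the proofs of the
theorems are in Section \ref{secgs}. From now on $c$ and $C$ are positive constants that
depend only on $d$, and distances are taken in the supremum norm.

\section{Sum of negative eigenvalues with soft boundaries}\label{secsum}

We write $\nabla_i\psi(x)=\psi(x+\ee_i)-\psi(x)$, so that $h=\sum_i\nabla_i^*\nabla_i$.
Functions of $k$ act as Fourier multipliers, and $\|\cdot\|_2$ is the Hilbert-Schmidt norm. For a
finite set $\Omega$, let $\chi_\Omega$ be its indicator, $h_\Omega$ the restriction of $h$, and
$B(\Omega)$ the number of bonds leaving $\Omega$. The sum of the negative eigenvalues of a matrix
$T$ is denoted by $\Sigma(T)$. We use the elementary facts
\begin{equation}\label{facts}
\begin{gathered}
p(\mu)=\mu-2d+p(4d-\mu),\qquad \mu\rho(2\mu)\leq Cp(\mu)\qquad(\mu>0),\\
\rho(\mu)\asymp\mu^{d/2},\qquad p(\mu)\asymp\mu^{1+d/2}\qquad(0<\mu\leq4d).
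\end{gathered}
\end{equation}

For $0\leq\gamma\leq\chi_\Omega$ and $\mu>0$ we have
\begin{equation}\label{BLY}
\Tr(h-\mu)\gamma+p(\mu)|\Omega|=\Tr(h-\mu)_+\gamma+\Tr(\mu-h)_+(\chi_\Omega-\gamma)\geq0 .
\end{equation}
This is the inequality of Berezin \cite{Ber} and Li and Yau \cite{LY}, whose remainder was
estimated in \cite{FLU,Gol,Uel}. We bound the remainder by the blocks of $\chi_\Omega$ that
connect the inside and the outside of the Fermi sea. Blocks of this kind play a similar role in
\cite{FLLS}.

In the rest of this section $0<\mu\leq2d$ and $F=\Z^d\setminus\Omega$. Define
\begin{equation}
D(\Omega)=p(\mu)\int|\hat\chi_\Omega(q)|^2\min\bigl(1,\eps(q)/\mu\bigr)\,\dd q .
\end{equation}
Since $2|(\Omega+z)\setminus\Omega|=\int|\hat\chi_\Omega(q)|^2|{\rm e}^{{\rm i}qz}-1|^2\dd q$, we have
\begin{equation}\label{shift}
p(\mu)\,|(\Omega+z)\setminus\Omega|\leq C(1+\mu|z|^2)D(\Omega),\qquad
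p(\mu)B(\Omega)\leq CD(\Omega).
\end{equation}
Next, let $f(k)$ vanish for $\eps(k)>5\mu$, with $|f|\leq C$ and Lipschitz constant at most
$C\mu^{-1/2}$. Then
\begin{equation}\label{comm}
\mu\|\chi_Ff\chi_\Omega\|_2^2\leq\mu\|[f,\chi_\Omega]\|_2^2
=\mu\iint|\hat\chi_\Omega(q)|^2|f(k+q)-f(k)|^2\,\dd k\,\dd q\leq CD(\Omega).
\end{equation}

\begin{lemma}\label{rem}
If $0\leq\gamma\leq\chi_\Omega$, then
$\Tr\bigl(\min(h,2\mu)-\mu\bigr)\gamma\geq-p(\mu)|\Omega|+cD(\Omega)$.
\end{lemma}

\begin{proof}
Let $\Pi_s^+$ and $\Pi_s^-$ be the projections onto $\eps>\mu+s$ and $\eps<\mu-s$. As in
\eqref{BLY}, the left side plus $p(\mu)|\Omega|$ equals
$$
\int_0^\mu\bigl[\Tr\Pi^+_s\gamma+\Tr\Pi_s^-(\chi_\Omega-\gamma)\bigr]\dd s .
$$
Write $\chi_\Omega=\gamma+(\chi_\Omega-\gamma)$. Both terms lie between $0$ and $1$, so the
bracket is at least $\frac12\|\Pi_s^+\chi_\Omega\Pi_s^-\|_2^2$. The integral is therefore at least
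$\frac12\int|\hat\chi_\Omega(q)|^2w(q)\,\dd q$, with
$$
w(q)=\int\min\bigl\{(\eps(k+q)-\mu)_+,\,(\mu-\eps(k))_+\bigr\}\,\dd k .
$$
It remains to show that $w(q)\geq c\mu^{d/2}\min(|q|^2,\mu)$. By symmetry we may assume
$\pi\geq q_1\geq q_j\geq0$.

Let $\lambda=\mu/d\leq2$. For $j\geq2$, restrict $k_j$ to the part of $[0,\frac\pi2]$ where
$(1-\frac1{2d})\lambda\leq\eps_j\leq\lambda$. This is an interval of length at least $c\sqrt\mu$,
and $\eps_j(k+q)\geq\eps_j(k)$ on it. The number $\mu-\sum_{j\geq2}\eps_j(k)$ lies in
$[\lambda,\frac32\lambda]$, so it equals $2-2\cos\kappa$ with $c\sqrt\mu\leq\kappa\leq\frac{2\pi}3$.
Thus
$$
\mu-\eps(k)=2\cos k_1-2\cos\kappa,\qquad \eps(k+q)-\mu\geq2\cos\kappa-2\cos(k_1+q_1).
$$
Both right sides are positive when $-\kappa<k_1<\kappa<k_1+q_1<2\pi-\kappa$. These $k_1$ form an
interval of length $\min(q_1,2\kappa,2\pi-2\kappa)\geq u:=\min(q_1,\kappa)$. On its middle half,
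$k_1$ and $k_1+q_1$ are at distance at least $u/4$ from $\pm\kappa$ modulo $2\pi$. Both right
sides are then at least $c\kappa u$, because
$|\cos v-\cos\kappa|=2|\sin\frac{v-\kappa}2\sin\frac{v+\kappa}2|$. Hence
$w(q)\geq c\mu^{(d-1)/2}\min_\kappa\kappa u^2$, which is the required bound.
\end{proof}

With \eqref{shift}, the lemma gives a short proof of the surface bound of \cite{FLU}, with a
coefficient $cp(\mu)$ at all densities up to $\frac12$. We need a stronger form. The
functions may now penetrate $F$, at a cost comparable to $\mu$, and a fixed fraction of
their kinetic energy in $F$ may be removed. Let $F_i=F\cup(F-\ee_i)$, which indexes the bonds in
direction $i$ that touch $F$.

\begin{theorem}\label{soft}
There are $\theta\in(0,1)$ and $c_0,C_0>0$, depending only on $d$, with the following property.
Let $T$ be self-adjoint on a finite-dimensional space. Let $J_1,\dots,J_d$ be linear maps from
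this space to $\ell^2(\Z^d)$ such that $J=\chi_\Omega J_i$ does not depend on $i$ and $\|J\|\leq1$.
If, for all $\psi$,
\begin{equation}\label{hyp}
(\psi,T\psi)\geq\sum_{i=1}^d\Bigl(\|\nabla_iJ_i\psi\|^2-\theta\|\chi_{F_i}\nabla_iJ_i\psi\|^2
+C_0\mu\|\chi_FJ_i\psi\|^2\Bigr)-\mu\|J\psi\|^2,
\end{equation}
then $\Sigma(T)\geq-p(\mu)|\Omega|+c_0D(\Omega)$.
\end{theorem}

\begin{proof}
Let $A_i$ and $A$ be the restrictions of $J_i$ and $J$ to the negative spectral subspace of $T$.
Then $A_i=A+A_i'$ with $A_i'=\chi_FA_i$, and $AA^*\leq\chi_\Omega$. Put $D=D(\Omega)$,
$\zeta=\min(1,(5-\eps/\mu)_+)$, and
$$
\beta=\mu\sum_i\|A_i'\|_2^2,\qquad \mathcal K=\sum_i\Tr A_i^*\eps_i(1-\zeta)A_i .
$$
For the low momenta we expand the square, and we use $\|A\|\leq1$ and \eqref{comm} with
$f=\eps_i\zeta/\mu$. This gives
$$
\sum_i\Tr A_i^*\eps_i\zeta A_i\geq\Tr A^*\eps\zeta A-C\sqrt{D\beta}.
$$
For the high momenta we replace $\eps_i$ by $\min(\eps_i,4\mu)$ and use
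$|a+a'|^2\geq\frac34|a|^2-3|a'|^2$. Since $\eps\geq4\mu$ where $\zeta<1$, we get
$$
\mathcal K\geq3\mu\Tr A^*(1-\zeta)A-12\beta .
$$
We apply this to $\frac23\mathcal K$. Since $\eps\zeta+2\mu(1-\zeta)\geq\min(\eps,2\mu)$,
Lemma \ref{rem} yields
\begin{equation}\label{s1}
\sum_i\|\nabla_iA_i\|_2^2-\mu\|A\|_2^2\geq-p(\mu)|\Omega|+\tfrac13\mathcal K+cD-C\beta .
\end{equation}

Now split $\nabla_iA_i=\nabla_i(1-\zeta)A_i+\nabla_i\zeta A_i'+\nabla_i\zeta A$. Summed over $i$,
the squared norms of the first two terms are at most $\mathcal K$ and $5\beta$. For the third,
\eqref{comm} with $f=({\rm e}^{\pm{\rm i}k_i}-1)\zeta/\sqrt\mu$ gives
$$
\|\chi_{F_i}\nabla_i\zeta A\|_2^2\leq\|\chi_F\nabla_i\zeta\chi_\Omega\|_2^2
+\|\chi_F\nabla_i^*\zeta\chi_\Omega\|_2^2\leq CD .
$$
Hence $\sum_i\|\chi_{F_i}\nabla_iA_i\|_2^2\leq C(\mathcal K+\beta+D)$. Sum \eqref{hyp} over the
negative eigenvectors of $T$, insert this bound and \eqref{s1}, and take $\theta$ small and $C_0$
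large.
\end{proof}

The freedom to choose a different map in each direction is used for Robin boundary conditions.
For $x\in\Omega$, let $b(x)$ be the number of neighbors of $x$ outside $\Omega$.

\begin{proposition}\label{robin}
There are $c,C>0$ such that, if $0\leq t\leq\max(\theta,1-C\sqrt\mu)$, then
$$
\Sigma(h_\Omega-tb-\mu)\geq-p(\mu)|\Omega|+c\,p(\mu)B(\Omega).
$$
\end{proposition}

For cuboids in the continuum, Berezin inequalities with a Robin parameter of order $\sqrt\mu$
are studied in \cite{BL}. We cut $\Omega$ into line segments, as in \cite{Wei}.

\begin{proof}
For $t\leq\theta$, let every $J_i$ be the extension by zero. Then
$\sum_i\|\chi_{F_i}\nabla_i\psi\|^2=(\psi,b\psi)$, and the claim follows from Theorem \ref{soft}
and \eqref{shift}.

Otherwise let $\alpha=1-t$ and $r=\lceil2/(\theta\alpha)\rceil$. Let $\Omega'$ be the set of $x$
such that $x+j\ee_i\in\Omega$ for all $i$ and all $|j|\leq r$. We have
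$(\psi,(h_\Omega-tb)\psi)=\sum_Iq_I$, where $I$ runs over the maximal segments of $\Omega$ in all
$d$ directions. Labelling the sites of $I$ by $1,\dots,m$,
$$
q_I=\alpha|\psi_1|^2+\sum_{j=1}^{m-1}|\psi_{j+1}-\psi_j|^2+\alpha|\psi_m|^2 .
$$
We set $J_i\psi=0$ outside $\Omega$, and define it on each segment in direction $i$ as follows.

If $m\leq2r$, put $J_i\psi=0$ on $I$. By Cauchy-Schwarz, $\sum_j|\psi_j|^2\leq6r^2q_I$.

If $m>2r$, put $J_i\psi=\psi$ except on the first and last $r$ sites. At the left end put
$(J_i\psi)_j=\frac j{r+1}\psi_{r+1}$, and do the same at the right end. Let
$q=\alpha|\psi_1|^2+\sum_{j\leq r}|\psi_{j+1}-\psi_j|^2$ be the energy of the left end. Then
$|\psi_j|^2\leq(r+\alpha^{-1})q$ for $j\leq r+1$. So $\psi$ and $J_i\psi$ both have squared norm
at most $2r^2q$ on the first $r$ sites. The kinetic energy of $J_i\psi$ on the $r+1$ bonds
between the sites $0,\dots,r+1$ is $|\psi_{r+1}|^2/(r+1)\leq(1+\frac\theta2)q$. All these bonds
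touch the complement of $\Omega'$.

Let $\bar q$ be the total energy of all short segments and all ends, and let $F'$ and $F_i'$ refer
to $\Omega'$. Since $(1-\theta)(1+\frac\theta2)\leq1-\frac\theta2$,
$$
\sum_Iq_I\geq\sum_i\Bigl(\|\nabla_iJ_i\psi\|^2-\theta\|\chi_{F'_i}\nabla_iJ_i\psi\|^2\Bigr)
+\tfrac\theta2\bar q .
$$
Every site of $\Omega\setminus\Omega'$ lies in a short segment or an end. Hence
$\|\chi_{F'}\psi\|^2\leq6r^2\bar q$ and $\|\chi_{F'}J_i\psi\|^2\leq8r^2\bar q$. Also
$J_i\psi=\psi$ on $\Omega'$. So \eqref{hyp} holds for $\Omega'$ as soon as
$\mu r^2(6+8dC_0)\leq\frac\theta2$, which is true if $\alpha\geq C\sqrt\mu$. The sum of the
negative eigenvalues is then at least $-p(\mu)|\Omega'|$. Finally,
$|\Omega\setminus\Omega'|\geq B(\Omega)/2d$.
\end{proof}

\section{Segregated states and their instabilities}\label{secseg}

We measure energies from the segregated value. For a box $\Lambda$, define on the whole Fock space
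\begin{equation}
K_\Lambda=H_\Lambda-\mu_1N_1-t\mu_2N_2+P|\Lambda| .
\end{equation}
Let $e(\cdot)$ be the energy per site of free fermions, so that
$e(\rho(\mu))=\mu\rho(\mu)-p(\mu)$. With $\nu=\rho_2/m_2$ we have
$\eseg=(1-\nu)e(m_1)+t\nu e(m_2)$.

The sum of the $N$ lowest eigenvalues of $h_\Omega$ is at most $e(N/|\Omega|)|\Omega|+B(\Omega)$
\cite{FLU,Uel}. (Use the trial density matrix $\chi_\Omega\Pi\chi_\Omega$, with $\Pi$ the Fermi
projection of density $N/|\Omega|$.) Place the heavy particles on the first
$\lceil\nu|\Lambda|\rceil$ sites of the cube in lexicographic order, and the light ones on the
other sites. This shows that every ground state satisfies
\begin{equation}\label{upper}
\langle K_\Lambda\rangle\leq O(|\Lambda|^{1-1/d}).
\end{equation}

\begin{lemma}\label{box}
If $K_{\Lambda_0}$ has a negative eigenvalue for some box $\Lambda_0$, the system is mixed.
\end{lemma}

\begin{proof}
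The ground state energy per site has a thermodynamic limit $e_0$, which is a convex function of
the two densities \cite{Rue}. By tiling with copies of $\Lambda_0$, we have
$H_{\Lambda_0}\geq|\Lambda_0|\,e_0(N_1/|\Lambda_0|,N_2/|\Lambda_0|)$.

Suppose that $e_0(\rho_1,\rho_2)=\eseg$, and let $\lambda_1r_1+\lambda_2r_2-P'$ be a supporting
plane of $e_0(r_1,r_2)$ at this point. The point is a strict convex combination of $(m_1,0)$ and
$(0,m_2)$, and $\eseg$ is the same combination of the values of $e_0$ there. So the plane touches
at both points. As $e$ has derivative $\mu_1$ at $m_1\in(0,1)$, we get $\lambda_1=\mu_1$, then
$P'=P$, and then $\lambda_2=t\mu_2$. It follows that $K_{\Lambda_0}\geq0$, a contradiction. With
\eqref{upper}, we conclude that $e_0(\rho_1,\rho_2)<\eseg$.

Now cut a large cube into boxes $Q$ with sides at most $r$, removing at most $C|\Lambda|/r$ bonds.
By \eqref{BLY}, $K_Q\geq0$ when $Q$ contains only one species, and $K_Q\geq-P|Q|$ always. Thus
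$K_Q\geq-Pr^dN_1(Q)N_2(Q)$, and
$$
e_0(\rho_1,\rho_2)-\eseg+o(1)=\frac{\langle K_\Lambda\rangle}{|\Lambda|}
\geq-\frac Cr-Pr^d\sum_{|x|\leq r}\langle\Gamma_\Lambda(x)\rangle .
$$
It remains to take $r$ large.
\end{proof}

\begin{proposition}\label{unstable}
Let $G_+=\int_{\eps>\mu_2}\dd k/\eps$. The system is mixed in each of the following cases:
$$
{\rm(i)}\ \ Um_2<\mu_1;\qquad {\rm(ii)}\ \ (U+1)\,p(4d-\mu_1)<\tfrac12;\qquad
{\rm(iii)}\ \ 5m_2<\mu_1G_+ .
$$
\end{proposition}

\begin{proof}
In each case we verify the hypothesis of Lemma \ref{box}.

(i) Superpose a light Fermi sea of density $r$ and a heavy one of density $m_2$. The expectation
of $K_\Lambda/|\Lambda|$ tends to $e(r)+(Um_2-\mu_1)r$. This is negative for small $r$, since
$e(r)=o(r)$.

(ii) Take two neighboring sites, with a heavy particle fixed on one of them and a light particle
in its lowest orbital. By \eqref{facts}, the expectation of $K$ is
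$$
p(4d-\mu_1)+t\,p(4d-\mu_2)+\tfrac U2-\sqrt{\tfrac{U^2}4+1}\ \leq\ 2p(4d-\mu_1)-\tfrac1{U+1}<0 .
$$

(iii) Here $\mu_2<4d$. Let $\Phi$ be the heavy Fermi sea on $\Z^d$, with projection $\Pi$ and no
light particle. We insert a light particle dressed with one particle-hole pair, as in Chevy's
ansatz \cite{Che}. Let
$$
u=m_2^{-1/2}\,\Pi\delta_0,\qquad w=-m_2^{1/2}G_+^{-1}h^{-1}(1-\Pi)\delta_0 .
$$
Then $\|u\|=1$, $u(0)+w(0)=0$ and $(w,hw)=m_2/G_+$. With $u_x,w_x$ their translates, put
$\Phi_x=(1+c_2^\dagger(w_x)c_2(u_x))\Phi$. This is the Fermi sea with the orbital $u_x$ replaced by
$u_x+w_x$. All its orbitals vanish at $x$, so $n_{x2}\Phi_x=0$. Also $\|\Phi_x\|\geq1$.

The heavy excitation energy of $\Phi_x$ is at most $t(w,hw)$. On the support of
$\hat w(k)\hat u(q)$ we have $\eps(k-q)\leq2\eps(k)+2\eps(q)\leq4\eps(k)$. Therefore
$$
\sum_i\|\Phi_{x+\ee_i}-\Phi_x\|^2=\iint|\hat w(k)|^2|\hat u(q)|^2\eps(k-q)\,\dd k\,\dd q
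\leq4(w,hw).
$$
For a cube $Q$ let
$$
A=\sum_{x\in Q}c^\dagger_{x1}(1-n_{x2})\bigl(1+c_2^\dagger(w_x)c_2(u_x)\bigr),
$$
and let $K^0$ be the formal infinite-volume version of $K_\Lambda$ without the interaction term.
The estimates above give
$$
(\Phi,A^*[K^0,A]\Phi)\leq|Q|\,(5m_2/G_+-\mu_1)+O(B(Q)),
$$
which is negative for large $Q$. The left side is continuous in $u,w\in\ell^2$. So its real part
stays negative when $u,w$ are replaced by finitely supported approximations. Then $A$ is supported
in a cube $Q'$, and we rescale it to have norm at most 1.

We turn this into an extensive gain, in the manner of \cite{BKR}. For $0<s<1$ let
$M=(1-sA^*A)^{1/2}$, and consider the completely positive unital map $T\mapsto MTM+sA^*TA$.
It fixes the even observables supported outside $Q'$. It changes the expectation of $K^0$ by
$s\,{\rm Re}(\Phi,A^*[K^0,A]\Phi)+O(s^2)$, which is negative for small $s$. Apply its translates on
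a periodic array of copies of $Q'$ such that no bond meets two copies. The energy changes add up.
The resulting state has no double occupancy, since $M\Phi$ and $A\Phi$ have none. The expectation
of $K_\Lambda$ in $\Phi$ is $O(B(\Lambda))$, so its expectation in the new state is negative for
large $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
One of the two terms of $S$ is at least $s_+/2$. Since $G(\mu_2)\leq G_++m_2/\mu_2$ and
$\mu_1\leq\mu_2$, the second term is at most $1+\mu_1G_+/m_2$. If it is the large one, (iii) holds
provided $s_+>12$.

Suppose that the first term is at least $s_+/2$ and that (i) fails. Then
$(1-m_1)^{1+2/d}\leq2/s_+$. For large $s_+$ this gives $m_2\geq m_1\geq\frac12$, and hence
$U(1-m_1)^{1+2/d}\leq16d/s_+$. Since $p(4d-\mu_1)\asymp(1-m_1)^{1+2/d}$, (ii) holds if $s_+$ is
large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{half}(b)]
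Let $\kappa=\pi\delta$ and $\bar p=p(4-\mu_1)$. As $\delta\to0$, we have
$\bar p\sim\frac2{3\pi}\kappa^3$ and $2(1-\tc)=2-2\cos\kappa-\bar p\sim\kappa^2$.

Take a long interval with one empty site and all other sites singly occupied. The middle
$m=\lfloor a/\kappa\rfloor$ particles are light, where $a=\pi/\sqrt2$, and the others are heavy.
Number the particles in order, starting from the middle. Let $f_j$ be the amplitude for the empty
site to lie between particles $j$ and $j+1$. Each light particle contributes $\bar p$ to the
diagonal of $K$, each heavy one contributes $0$, and the empty site contributes $P=2\tc$. With a
suitable choice of signs for the basis, the quadratic form of $K$ is
$$
\bigl(m\bar p+2(\tc-t)\bigr)\sum_jf_j^2+t\sum_j(f_j-f_{j-1})^2
-2(1-t)\sum_{j\ \rm light}f_{j-1}f_j .
$$
Take $f_j=\varphi(\kappa j)$ with $\varphi\geq0$ smooth, compactly supported and
$\int\varphi^2=1$. Uniformly in the stated range of $t$, the form is at most
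$$
\kappa\Bigl[\tfrac{\sqrt2}3+\tfrac1{100}+\int\varphi'^2-\int_{|x|<a/2}\varphi^2+o(1)\Bigr].
$$
The square well of depth 1 and width $a$ has ground state energy $-\frac12$. Its ground state is
$\cos(x/\sqrt2)$ inside and a multiple of ${\rm e}^{-|x|/\sqrt2}$ outside. As
$\frac{\sqrt2}3+\frac1{100}<\frac12$, the form takes a negative value for small $\delta$, and Lemma
\ref{box} applies.
\end{proof}

\section{Lower bounds for the ground state}\label{secgs}

We use the basis labelled by the sets $X_1,X_2\subset\Lambda$ of sites occupied by each species.
Our aim is an operator inequality of the form
\begin{equation}\label{key}
K_\Lambda\geq\E\Bigl[a\bigl(B(\Omega)+|X_1\setminus\Omega|\bigr)
+(P-2dt)_+\,|\Lambda\setminus(\Omega\cup X_2)|\Bigr],
\end{equation}
with $a>0$ independent of $\Lambda$. Here $\Omega\subset\Lambda\setminus X_2$ is a random set whose
law depends on $(X_1,X_2)$, and $\E$ is the average over this law. The right side is thus a
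diagonal operator. One should think of $\Omega$ as the light phase. We may assume $U<\infty$,
because \eqref{key} for a finite $U$ implies it for $U=\infty$.

Let $g(\ell)=\ell$ for $d=1$, $g(\ell)=1+\log\ell$ for $d=2$, and $g(\ell)=1$ for $d\geq3$.

\begin{proposition}\label{dilute}
There are $c_1,C_1>0$, depending only on $d$, such that \eqref{key} holds if some integer
$\ell\geq1$ satisfies
$$
\mu_1\ell^d\bigl(U^{-1}+g(\ell)\bigr)\leq c_1\qquad\text{and}\qquad\mu_2\ell^2\geq C_1 .
$$
\end{proposition}

The first condition says that one heavy particle in a cube of side $\ell$ suffices to expel the
light particles. The second says that the heavy phase has many particles in such a cube.

\begin{proof}
Let $L=\mu_1^{-1/2}$ and $R=\lceil\eta L\rceil$, where $\eta\leq\frac15$ is fixed in Step 2. We
take $c_1\leq\eta^2$. Since $\ell^dg(\ell)\geq\ell^2$, we have $\ell\leq\eta L$ and
$R\leq2\eta L$. The functional $D$ is taken at $\mu=\mu_1$.

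\smallskip
{\it Step 1: the random set.}
Tile $\Z^d$ by \emph{cells} of side $\ell$, and separately by \emph{blocks} of side $R$. Given
$X_2$, mark each cell $Q$ independently with probability $\sin^2\alpha_Q(X_2)$, where
$$
\alpha_Q(X_2)=\tfrac\pi2\bigl(1-\dist(X_2,Q)/\ell\bigr)_+ .
$$
Let $Q^*$ be the cube of side $3\ell$ with the same center as $Q$. Let $O$ be the union of
$\Z^d\setminus\Lambda$ and of the $Q^*$ with $Q$ marked. Almost surely $X_2\subset O$, and $Q^*$
contains a heavy particle for every marked $Q$.

A block is \emph{open} if more than half of its sites are outside $O$, and \emph{closed} otherwise.
Let $\Omega^*$ be the set of sites that lie in open blocks and outside $O$. Its complement $F^*$ is
the union of $O$ and the closed blocks. Join two sites of $\Omega^*$ if their distance is at most
$4L$, and call the connected components $\Omega_1,\Omega_2,\dots$ \emph{clusters}. A cluster is
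\emph{active} if $\dist(X_1,\Omega_j)<2L$. We let $\Omega$ be the union of the active clusters, and
$$
Y=\{x\in\Z^d\setminus\Omega:\ \dist(x,\Omega\cup X_1)\leq5L\}.
$$
Note that $X_1\cap F^*=X_1\setminus\Omega$ and $B(\Omega)\leq2d|Y|$.

\smallskip
{\it Step 2: the light particles.}
Fix $X_2$ and a marking of positive probability, and let $V=U\chi_{X_2}$. Write $E_Z(\psi)$ for the
sum of $|\psi(x)-\psi(y)|^2$ over the bonds inside $Z$. We first replace the point obstacles by a
spread-out potential, in the spirit of Dyson \cite{Dys}.

On a cube $Z$ of side $m$, the normalized Neumann eigenfunctions are bounded by $(2/m)^{d/2}$, and
the eigenvalues are $\eps(\pi j/m)$ with $j\in\{0,\dots,m-1\}^d$. So the mean $\bar\psi$ of $\psi$
over $Z$ satisfies, for every $x\in Z$,
$$
\|\chi_Z(\psi-\bar\psi)\|^2\leq Cm^2E_Z(\psi),\qquad
|\psi(x)-\bar\psi|^2\leq\frac{2^d}{m^d}\sum_{j\neq0}\frac{E_Z(\psi)}{\eps(\pi j/m)}
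\leq Cg(m)E_Z(\psi).
$$
For a marked cell, choosing $x\in X_2\cap Q^*$ gives
$$
\|\chi_{Q^*}\psi\|^2\leq C\ell^d\bigl(U^{-1}+g(\ell)\bigr)\bigl(E_{Q^*}(\psi)+U|\psi(x)|^2\bigr).
$$
For a closed block $Z$, the first inequality gives
$\|\chi_Z\psi\|^2\leq C\|\chi_{Z\cap O}\psi\|^2+CR^2E_Z(\psi)$. Each site lies in at most $3^d$ of
the cubes $Q^*$. Summing, we obtain for $\psi$ supported in $\Lambda$
\begin{equation}\label{poinc}
\mu_1\|\chi_{F^*}\psi\|^2\leq C\eta^2\bigl(E_{F^*}(\psi)+(\psi,V\psi)\bigr).
\end{equation}

Next we decouple the clusters by IMS localization \cite{CFKS}. Let
$\vartheta(s)=\frac\pi2\min(1,(s-1)_+/L)$, and put
$$
\phi_j=\cos\vartheta(\dist(\cdot,\Omega_j))\quad(j\geq1),\qquad
\phi_0=\sin\vartheta(\dist(\cdot,\Omega^*)).
$$
For $j\geq1$, $\phi_j$ is supported in the set $Z_j=\{\dist(\cdot,\Omega_j)<2L\}$, and these sets
are disjoint. Hence $\sum_{j\geq0}\phi_j^2=1$, and
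$$
(\psi,h\psi)=\sum_{j\geq0}(\phi_j\psi,h\phi_j\psi)
-\sum_{\text{bonds }\{x,y\}}{\rm Re}\,\overline{\psi(x)}\psi(y)\sum_{j\geq0}(\phi_j(x)-\phi_j(y))^2 .
$$
The inner sum is at most $C\mu_1$, and it vanishes unless $x,y\in F^*$. So on $\ell^2(\Lambda)$
$$
h+V-\mu_1\geq\mu_1\chi_{F^*}+\sum_{j\geq0}\phi_jT\phi_j,\qquad T=h+V-\mu_1-C_2\mu_1\chi_{F^*},
$$
with $C_2$ independent of $\eta$. We now fix $\eta$ so that the constant in \eqref{poinc} satisfies
$C\eta^2(1+C_2+dC_0)\leq\theta$.

Then $\phi_0T\phi_0\geq0$, since $\phi_0$ is supported in $F^*$. For $j\geq1$, the sets $F^*$ and
$\Z^d\setminus\Omega_j$ coincide on $Z_j$. So \eqref{poinc} shows that $\phi_jT\phi_j$ satisfies
\eqref{hyp} for the set $\Omega_j$, with every $J_i$ equal to multiplication by $\phi_j$. By
Theorem \ref{soft},
$$
\Sigma(\phi_jT\phi_j)\geq-P|\Omega_j|+c_0D(\Omega_j).
$$
The second quantization of $\phi_jT\phi_j$ is bounded below by this number. It also conserves the
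number of light particles in $Z_j$, and it vanishes when there are none. Therefore inactive
clusters contribute nothing. The second quantization $K_1$ of $h+V-\mu_1$ thus satisfies
\begin{equation}\label{light0}
K_1\geq-P|\Omega|+c_0\sum_{j\ \rm active}D(\Omega_j)+\mu_1|X_1\setminus\Omega| .
\end{equation}

The last two terms control $|Y|$. At most $CL^d|X_1\setminus\Omega|$ sites are within $5L$ of
$X_1\setminus\Omega$, and $PL^d\leq C\mu_1$. Any other site $x\in Y$ is within $5L$ of an active
cluster $\Omega_j$. Every site of $\Omega_j$ lies in a block that contains more than $R^d/2$ sites
of $\Omega_j$. So $x\in(\Omega_j+z)\setminus\Omega_j$ for more than $R^d/2$ vectors $z$ with
$|z|\leq6L$. By \eqref{shift}, there are at most $C\eta^{-d}D(\Omega_j)/P$ such sites $x$.
Averaging \eqref{light0} over the marks, we get a constant $c_2>0$, depending only on $d$, with
\begin{equation}\label{light}
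K_1\geq\E\bigl[-P|\Omega|+c_2P|Y|+c_2\mu_1|X_1\setminus\Omega|\bigr].
\end{equation}

\smallskip
{\it Step 3: localization of the heavy particles.}
Let $K_2$ be the second quantization of $t(h-\mu_2)$ for the heavy particles, so that
$K_\Lambda=K_1+K_2+P|\Lambda|$. The operator $K_2$ does not change $X_1$, which we now fix. We write
$X$ for $X_2$. For $W\subset\Lambda$, let $f_W(X)^2$ be the probability that $\Omega=W$, with
$f_W\geq0$. Then $\sum_Wf_W^2=1$, and $K_2-\sum_Wf_WK_2f_W$ has matrix elements
$K_2(X,X')\Delta(X,X')$, where
$$
\Delta(X,X')=1-\sum_Wf_W(X)f_W(X').
$$
We claim that if $X'$ is obtained by moving $x\in X$ to a neighboring site, then
\begin{equation}\label{hell}
\Delta(X,X')\leq C\ell^{-2}\,{\rm Prob}_X(x\in Y).
\end{equation}

The move changes $\alpha_Q$ only for the cells within distance $\ell$ of $x$. Call these cells
\emph{near}. There are at most $3^d$ of them, and their marks affect $\Omega^*$ only within distance
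$3\ell+R\leq L$ of $x$. Consider a marking with $\dist(x,\Omega\cup X_1)>5L$. Changing the near marks
leaves $\Omega^*$ unchanged within $4L$ of $\Omega\cup X_1$. So each active cluster remains an active
cluster. A cluster that is active after the change contains a site within $2L$ of $X_1$, and this
site already belonged to an active cluster. Hence $\Omega$ does not change.

The marks that are not near have the same law for $X$ and $X'$. Let $\mathcal A$ be the event,
determined by these marks, that $\Omega$ is a nonconstant function of the near marks. We have just
shown that $\mathcal A$ implies $\dist(x,\Omega\cup X_1)\leq5L$. As $x\in X$ is not in $\Omega$, this
gives ${\rm Prob}(\mathcal A)\leq{\rm Prob}_X(x\in Y)$.

The overlap $\sum\sqrt{\pi\pi'}$ of two probability laws can only increase when we pass to a
function of the outcome, by Cauchy-Schwarz. So $1-\Delta(X,X')$ is at least the average overlap of
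the two conditional laws of $\Omega$, given the marks that are not near. This overlap equals 1
outside $\mathcal A$. On $\mathcal A$ it is at least the overlap of the laws of the near marks,
which is
$$
\prod_{Q\ \rm near}\cos\bigl(\alpha_Q(X)-\alpha_Q(X')\bigr)\geq1-C\ell^{-2}.
$$
This proves \eqref{hell}.

A Hermitian matrix with zero diagonal is bounded below by minus the diagonal matrix of its absolute
row sums. With $Y_W$ the set $Y$ when $\Omega=W$, \eqref{hell} therefore gives
\begin{equation}\label{ims}
K_2\geq\sum_Wf_W\bigl(K_2-C_3t\ell^{-2}N_2(Y_W)\bigr)f_W .
\end{equation}

\smallskip
{\it Step 4: the energy of the heavy particles.}
Let $t>0$. A normalized state in the range of $f_W$ has a one-particle density matrix
$0\leq\gamma\leq\chi_Z$, where $Z=\Lambda\setminus W$. Splitting the momenta at $\eps=2\mu_2$, we find
$$
\Tr\chi_{Y_W}\gamma\leq2\rho(2\mu_2)|Y_W|+2\mu_2^{-1}\Tr(h-\mu_2)_+\gamma .
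$$
If $C_1\geq2C_3$, the contribution of the last term is absorbed by the first term on the right side
of \eqref{BLY}. The second term there is at least $(\mu_2-4d)_+(|Z|-\Tr\gamma)$. We also have
$t(\mu_2-4d)_+=(P-2dt)_+$ and $t\rho(2\mu_2)\leq CP/\mu_2$, by \eqref{facts}. Hence \eqref{ims} yields
\begin{equation}\label{heavy}
K_2\geq\E\Bigl[-P|\Lambda\setminus\Omega|-\frac{CP}{\mu_2\ell^2}|Y|
+(P-2dt)_+|\Lambda\setminus(\Omega\cup X_2)|\Bigr].
\end{equation}
For $t=0$ this is an identity, since $K_2=-PN_2$.

Now add \eqref{light}, \eqref{heavy} and $P|\Lambda|$. The volume terms cancel exactly. If $C_1$ is
large, the coefficient of $|Y|$ is at least $\frac12c_2P$, and \eqref{key} follows.
\end{proof}

At higher densities we can take $\Omega=\Lambda\setminus X_2$, as in \cite{Uel}. The new point is
that a heavy particle needs an empty site in order to hop. Near half-filling, its hopping therefore
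acts as a Robin boundary term for the holes.

\begin{proposition}\label{dense}
Let $\bar\mu=\min(\mu_1,4d-\mu_1)$. There are $c_4,C_4>0$, depending only on $d$, such that
\eqref{key} holds with $\Omega=\Lambda\setminus X_2$ if $Up(\bar\mu)\geq C_4$ and either
\begin{itemize}
\item[(i)] $\mu_1\leq2d$ and $t\leq c_4P$, or
\item[(ii)] $\mu_1\geq2d$ and $t\leq\max(\theta,1-C_4\sqrt{\bar\mu})$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume $U\geq16d$. Let $\lambda=U/8d$. Give the weight $\lambda^{n_{x1}-n_{y1}}$ to the move
of a heavy particle from $x\in X_2$ to a neighbor $y\in\Omega$. The reverse move has the inverse
weight. By $2|\psi\psi'|\leq s|\psi|^2+s^{-1}|\psi'|^2$, the heavy hopping term is bounded below by
$-t$ times the sum of the weights of the available moves. Since
$\lambda^{n_{x1}-n_{y1}}\leq(1-n_{y1})+\lambda n_{x1}+\lambda^{-1}$, this term is at least
$$
-t\sum_{y\in\Omega}b(y)(1-n_{y1})-2d\lambda|X_1\cap X_2|-\lambda^{-1}B(\Omega).
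$$
All the remaining operators commute with $X_2$.

The light hopping across a bond from $x\in X_2$ to $y\in\Omega$ is at least
$-\lambda n_{x1}-\lambda^{-1}$. The light particles inside $X_2$ have energy at least $U-4d$ each.
The diagonal energy $t(2d-\mu_2)$ of a heavy particle is at least $-P$, by \eqref{facts}. Altogether,
$$
K_\Lambda\geq K'-\tfrac{16d}UB(\Omega)+\tfrac U4|X_1\setminus\Omega|,
$$
where
$$
K'=\sum_{x,y\in\Omega}(h-\mu_1)(x,y)\,c^\dagger_{x1}c_{y1}-t\sum_{y\in\Omega}b(y)(1-n_{y1})+P|\Omega| .
$$
It suffices to show that $K'\geq c\,p(\bar\mu)B(\Omega)$.

In case (i), Proposition \ref{robin} with $t=0$ gives $K'\geq(cP-t)B(\Omega)$. In case (ii), apply
the transformation $c_{y1}\mapsto(-1)^{y_1+\dots+y_d}c^\dagger_{y1}$. By \eqref{facts}, it maps $K'$ to
$p(\bar\mu)|\Omega|$ plus the second quantization of $h_\Omega-tb-\bar\mu$. Proposition \ref{robin}
applies again.
\end{proof}

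\begin{proof}[Proof of Theorem \ref{main}(a)]
We first check that \eqref{key} holds if $s_-$ is small. If $U=\infty$, replace it by a finite value
for which $S\leq2s_-$.

Suppose that $\mu_1\leq c_1/2$. If $\mu_2\geq C_1$, Proposition \ref{dilute} applies with $\ell=1$,
since $\mu_1/U\leq S$. Otherwise take $\ell=\lceil(C_1/\mu_2)^{1/2}\rceil$. Then $\ell^d\leq C/m_2$ and
$g(\ell)\leq CG(\mu_2)$. So $\mu_1\ell^d(U^{-1}+g(\ell))\leq CS$, and the proposition applies again.

Suppose that $\mu_1>c_1/2$. Then $p(\bar\mu)\geq c(1-m_1)^{1+2/d}$, so $Up(\bar\mu)\geq c/S$. Also
$S\geq c/(4d+\mu_2)$, so $\mu_2$ is large and $t\leq2d/p(\mu_2)\leq CS$. As $P\geq c$, Proposition
\ref{dense} applies.

Now \eqref{key} and \eqref{upper} show that the ground state energy is
$\eseg|\Lambda|+O(|\Lambda|^{1-1/d})$. They also show that each term on the right side of \eqref{key}
has expectation $O(|\Lambda|^{1-1/d})$. Since $\Omega\cap X_2=\emptyset$,
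$$
|\Lambda|\,\Gamma_\Lambda(x)\leq|X_1\setminus\Omega|+|\Omega\setminus(\Omega-x)|
\leq|X_1\setminus\Omega|+d|x|B(\Omega).
$$
So the system is segregated.

If $t<\tc$, then $P>2dt$. In this case \eqref{packed} follows from
$$
|\Lambda|\,\sigma_\Lambda(x)\leq d|x|B(X_2),\qquad
B(X_2)\leq B(\Lambda)+B(\Omega)+2d\,|\Lambda\setminus(\Omega\cup X_2)| .
$$

Finally let $t>\tc$, so that $\mu_2<4d$. The heavy hopping, and the light hopping across the boundary
of $X_2$, are each at least $-B(X_2)$. The light particles inside $X_2$ have nonnegative energy,
because $\mu_1/U\leq S\leq1$. For those outside we use \eqref{BLY}. With \eqref{facts} this gives
$$
K_\Lambda\geq t\,p(4d-\mu_2)N_2-2B(X_2).
$$
By \eqref{upper}, $\langle B(X_2)\rangle/|\Lambda|$ stays bounded away from $0$. This quantity differs
from $\sum_i\langle\sigma_\Lambda(\ee_i)\rangle$ by $O(|\Lambda|^{-1/d})$, so \eqref{packed} fails.
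\end{proof}

\begin{proof}[Proof of Corollary \ref{low}]
For $t\leq\tc$ and $\rho_1/(1-\rho_2)\leq\frac12$ we have $S\leq C\mu_{\rm c}(U^{-1}+1)$. Since $S$ is
continuous in $t$, part (a) follows. This also covers $t\leq\tc$ in part (b).

Let $\rho_1=\rho_2=\rho$ and $t\geq\tc$. Then \eqref{equil} gives $\rho\leq m_1\leq2\rho$ and
$m_2\asymp\rho\,t^{-d/(d+2)}$. Also $G(\mu_2)\asymp g(m_2^{-1/d})$. With constants that depend on $U$,
$$
S\asymp\rho^{2/d-1}\,t^{d/(d+2)}\,g(m_2^{-1/d}).
$$
This is of order $t^{2/3}$ for $d=1$, $t^{1/2}(1+|\log m_2|)$ for $d=2$, and
$(t/\tau)^{d/(d+2)}$ for $d\geq3$. For $d=2$ we always have $|\log m_2|\leq|\log\rho|$, and
$|\log m_2|\geq\frac12|\log\rho|$ when $t\geq\tau$ and $\rho$ is small. Part (b) now follows from
Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{half}(a)]
If $C$ is large, the hypothesis on $t$ forces $\delta\leq\frac12$. We have
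$4d-\mu_{\rm c}\asymp\delta^{2/d}$, and $1-\tc\leq(4d-\mu_{\rm c})/2d$ by \eqref{facts}. So $t<\tc$ and
$\mu_1=\mu_{\rm c}\geq2d$. Moreover $\sqrt{\bar\mu}\asymp\delta^{1/d}$ and
$p(\bar\mu)\asymp\delta^{1+2/d}$. Proposition \ref{dense}(ii) gives \eqref{key}, and we conclude as in
the proof of Theorem \ref{main}(a).
\end{proof}

\end{document}
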